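\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,booktabs,enumitem}
\usepackage[authoryear]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{Iass}{Identification Assumptions}
\newtheorem*{IassC}{Identification Assumptions (continued)}
\newtheorem*{Aass}{Asymptotic Assumptions}
\newtheorem*{AassC}{Asymptotic Assumptions (continued)}
\DeclareMathOperator{\E}{\mathbb E}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\KL}{KL}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathcal I}
\newcommand{\bX}{\mathbf X}
\newcommand{\bR}{\mathbf R}
\newcommand{\be}{\boldsymbol\varepsilon}
\newcommand{\tn}[1]{{|\!|\!|#1|\!|\!|}}

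\title{Locating Points of Impact for Functional Predictors\\ of Arbitrary Smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Functional linear regression with points of impact adds to the integral effect of a predictor an unknown number of point evaluations at unknown locations. The model is known to be identifiable for many smooth predictors, but estimators of the number and the locations have been justified only for nondifferentiable ones. We close this gap. The points of impact can be estimated consistently whenever they are identified, and they are identified if and only if no nonzero combination of point evaluations is square-summable in the eigenbasis of the covariance operator.

A truncated version of the same sum determines the attainable accuracy for every covariance operator, and a profiled smoothing spline estimator attains it without knowing that operator. For curves and images of any finite smoothness we obtain the minimax rate for the locations, the smallest separation at which the points can be counted, and the exact cost of not knowing the smoothness of the slope function. For differentiable predictors, super-consistency is lost and the rate depends on the slope function.
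\end{abstract}

\section{Introduction}\label{sec:intro}

A scalar response often depends on a functional predictor both through the whole trajectory and through its values at a few special locations. \citet{KPS} describe this by the \emph{functional linear model with points of impact},
\begin{equation}\label{eq:model}
Y=\int_D\beta(t)X(t)\,dt+\sum_{r=1}^S\alpha_rX(\tau_r)+\varepsilon ,
\end{equation}
in which the slope $\beta$, the number $S\ge0$, the locations $\tau_r$ and the coefficients $\alpha_r\neq0$ are all unknown. We take $D=[0,1]^d$. The original model has $d=1$, and $d\ge2$ covers image predictors.

The theory for \eqref{eq:model} has a gap. \citet{KPS} prove identifiability under a condition that allows arbitrarily smooth trajectories. To estimate $S$ and the $\tau_r$, however, they restrict attention to covariance functions with a singularity of order $|t-u|^{2\gamma}$, $0<\gamma<1$, on the diagonal, and obtain the rate $n^{-1/(2\gamma)}$. Their method detects the kinks that this singularity leaves in the cross-covariance of $X$ and $Y$. Differentiable predictors, which are the standard case in functional data analysis, leave no such kinks. For them, to our knowledge, no consistent estimator of the number and the locations is available, and the attainable accuracy is unknown.

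We solve this problem with an idea of \citet{KLO}, who study a concurrent effect at a known time $t$. They show that $X(t)$ can be separated from all $L^2$-integral effects exactly when the covariance eigenfunctions satisfy $\sum_j\psi_j(t)^2=\infty$. They then combine an orthogonalization step with the growth of the partial sums to obtain a rate. We apply this idea to the \emph{difference} $\xi$ of two candidate configurations of points. After the integral effects have been partialled out of $\xi(X)$, what remains is a truncated version of $\sum_j\xi(\psi_j)^2$. This quantity turns out to govern the whole problem.

Our results are as follows. First, divergence of the full sum is necessary and sufficient for consistent estimation, even for analytic predictors. Second, for every covariance operator, the truncated sum describes which configurations can be told apart, up to a constant factor. Third, let $X$ have smoothness $\gamma>0$, in the sense of the Mat\'ern index, and let $\beta$ have Sobolev smoothness $m\ge0$. Then the minimax rate for the locations is
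\begin{equation}\label{eq:introrate}
n^{-\frac1{2\gamma}}\quad(\gamma<1),\qquad (n\log n)^{-\frac12}\quad(\gamma=1),\qquad n^{-\frac{2m+d+2}{4m+4\gamma+2d}}\quad(\gamma>1).
\end{equation}
Fourth, we find how weak and how close the points may be if their number is to be recovered. This threshold is new for rough predictors too, where earlier work keeps the points fixed. Finally, not knowing $m$ costs nothing for the locations if $\gamma\le1$, and it replaces $n$ by $n/\log n$ if $\gamma>1$.

The rate $n^{-1/(2\gamma)}$ goes back to \citet{MS}, who consider one point and fractional Brownian motion and also discuss the effect of an added integral term. \citet{LRR} improve the algorithm of \citet{KPS} using smoothing splines, but they select candidate points by the same kink detector. \citet{Poss} allow a nonparametric link, and \citet{BBC} select points by reproducing kernel methods. Neither of these two papers separates the points from an integral term.

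The closest results outside functional regression concern a single change-point observed through a known convolution \citep{Neumann,GTZ,GJTZ}. The elbow in \eqref{eq:introrate} was found there. For $d=1$ and $\gamma>1/2$, our exponents agree with those of \citet{GTZ} for ill-posedness $\gamma-1/2$ and smoothness $m+1/2$. Their estimator inverts the known operator in the Fourier domain. In \eqref{eq:model} the operator is unknown and need not be a convolution, the design is random, and the number of points is unknown.

We borrow several further tools. Profiling out a quadratic penalty is the method of partial splines \citep{Heckman}, for which \citet{Rice} noted the need to undersmooth. Related sparse-plus-smooth reconstructions are studied by \citet{DAU}. Calibrating a penalty by a two-point problem follows \citet{Donoho}. The role of differences of order $2S-2$ in counting $S$ sources is known from band-limited super-resolution \citep{LZ}; see also \citet{BGY}. The adaptation arguments follow \citet{Lepski} and \citet{BL}.

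Section~\ref{sec:ident} treats identification and Section~\ref{sec:est} defines the estimators. Section~\ref{sec:asym} gives upper and lower bounds, Section~\ref{sec:ex} gives examples, and Section~\ref{sec:concl} concludes. All proofs are in the Supplement at the end of the paper.

\section{Identifiability of the Points of Impact}\label{sec:ident}

Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ be the inner product and norm of $L^2(D)$, and let $|\cdot|$ be the Euclidean norm. For a finite signed measure $\mu$ we write $\mu(f)=\int f\,d\mu$, and we identify $b\in L^2(D)$ with the measure $b(t)\,dt$. The locations lie in $T=[t_0,1-t_0]^d$ for a fixed $0<t_0<1/2$. Let $\mathcal N$ be the set of finitely supported signed measures on $T$. With $\nu=\sum_r\alpha_r\delta_{\tau_r}\in\mathcal N$, the model reads
\[
Y=(\beta+\nu)(X)+\varepsilon .
\]
We write $\sep(\nu)$ for the smallest distance between two atoms, with $\sep(\nu)=\infty$ if $S\le1$.

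\begin{Iass}\
\begin{enumerate}[label=\textbf{I.\arabic*}]
\item $X$ is centered and $\E\|X\|_{0,\kappa}^4<\infty$ for some $\kappa\in(0,1]$, where $\|f\|_{0,\kappa}=\sup_t|f(t)|+\sup_{t\ne u}|f(t)-f(u)|/|t-u|^\kappa$.
\item The data $(X_i,Y_i)$, $i=1,\dots,n$, are i.i.d.\ from \eqref{eq:model} with $\beta\in L^2(D)$ and $\nu\in\mathcal N$. The error is centered, has finite variance and is independent of $X$.
\end{enumerate}
\end{Iass}

Unknown means can be removed by differencing pairs of observations, which changes only constants below. Let $\Gamma$ be the covariance operator of $X$, with positive eigenvalues $\lambda_1\ge\lambda_2\ge\dots$ and continuous orthonormal eigenfunctions $\psi_j$. By Mercer's theorem,
\begin{equation}\label{eq:mercer}
\|\mu\|_\Gamma^2:=\E\mu(X)^2=\sum_j\lambda_j\,\mu(\psi_j)^2 .
\end{equation}
Let $\|b\|_m$ be the smallest $H^m(\R^d)$ norm of an extension of $b$, where $\|f\|_{H^m}^2=(2\pi)^{-d}\int|\widehat f(\omega)|^2(1+|\omega|^2)^m\,d\omega$. This is a Hilbert norm on $H^m(D)$, it increases with $m$, and $\|b\|_0=\|b\|$. For $x>0$ define
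\begin{equation}\label{eq:info}
\I_{m,x}(\xi)=\min_{b\in H^m(D)}\big\{x\|\xi-b\|_\Gamma^2+\|b\|_m^2\big\},\qquad\xi\in\mathcal N .
\end{equation}
It measures how hard it is to imitate the point effects $\xi$ by an integral effect when the sample size is $x$. Its square root is a seminorm. The equivalence in the next lemma is Lemma~2.2 of \citet{KLO}, with a general $\xi$ in place of a single atom.

\begin{lemma}\label{lem:ident}
Let I.1 hold and let $\xi\in\mathcal N$. There is a $b\in L^2(D)$ with $\xi(X)=\langle b,X\rangle$ almost surely if and only if $\sum_j\xi(\psi_j)^2<\infty$. Moreover,
\[
\I_{0,x}(\xi)=\sum_j\frac{x\lambda_j}{1+x\lambda_j}\,\xi(\psi_j)^2\ \uparrow\ \sum_j\xi(\psi_j)^2\qquad(x\to\infty).
\]
\end{lemma}

\begin{IassC}\
\begin{enumerate}[label=\textbf{I.3}]
\item $\sum_j\xi(\psi_j)^2=\infty$ for every nonzero $\xi\in\mathcal N$.
\end{enumerate}
\end{IassC}

Assumption I.3 holds for every stationary process whose spectral density is positive on an open set, including the analytic process with covariance $e^{-|t-u|^2}$. Indeed, if $\|\xi-b\|_\Gamma=0$, then the analytic Fourier transform of $\xi-b$ vanishes on that set, so $\xi=b$ and hence $\xi=0$. Single atoms do not suffice in I.3. If $X(t)=U(|t-1/2|)$ for a stationary Ornstein--Uhlenbeck process $U$, then $\sum_j\psi_j(t)^2=\infty$ for all $t$, but $X(t)=X(1-t)$.

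We measure the error of $\nu'=\sum_r\alpha_r'\delta_{\tau'_r}$ by two losses. If $\nu'$ does not have exactly $S$ atoms, both equal one. Otherwise we label its atoms so as to minimize $\max_r|\tau_r'-\tau_r|$ and put
\[
\ell_\tau(\nu',\nu)=1\wedge\max_r|\tau'_r-\tau_r|,\qquad \ell_\alpha(\nu',\nu)=1\wedge\max_r|\alpha'_r-\alpha_r| ,
\]
where an empty maximum is zero. An estimator is \emph{consistent} if both losses tend to zero in probability. In particular, it then finds $S$ with probability tending to one.

Let $(\check\beta,\check\nu)$ be a measurable minimizer over $L^2(D)\times\mathcal N$ of the Tikhonov criterion
\begin{equation}\label{eq:tik}
\frac1n\sum_{i=1}^n\big(Y_i-(b+\nu')(X_i)\big)^2+\frac{\Omega(b,\nu')}{\log n},
\end{equation}
where $\Omega(b,\nu')=\|b\|^2+\big(\sum_r|\alpha_r'|\big)^2+\sum_r|\alpha'_r|^{-1}+\sep(\nu')^{-1}$.

\begin{theorem}[Identification and consistency]\label{thm:ident}
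Under I.1 and I.2, the following statements are equivalent:
\begin{enumerate}[label=(\roman*)]
\item Assumption I.3 holds;
\item the distribution of $(X,Y)$ determines $\nu$, for every $(\beta,\nu)$;
\item some estimator of $\nu$ is consistent for every $(\beta,\nu)$.
\end{enumerate}
If they hold, then $\check\nu$ is consistent. If also $\beta\in\operatorname{Ker}(\Gamma)^\perp$, then $\|\check\beta-\beta\|\to0$ in probability.
\end{theorem}

Roughness is therefore not needed for consistency, and neither is a bound on $S$ or any knowledge of $\Gamma$. Optimal rates require a much smaller penalty, to which we now turn.

\section{Estimation}\label{sec:est}

We assume that the trajectories are fully observed and that an upper bound $\bar S\ge1$ for $S$ is given. Fix $B\ge1+1/(2\kappa)$. Let $G\subset T$ be a regular grid of $O(n^{Bd})$ points such that every point of $T$ is within distance $n^{-B}$ of $G$. Let $\mathcal G_k$ be the set of measures with at most $k$ atoms, all in $G$. We write $\mu(\bX)=(\mu(X_1),\dots,\mu(X_n))^\top$, and similarly $\mathbf Y$ and $\be$.

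\citet{KLO} orthogonalize the trajectory with respect to one known point evaluation. Since our locations are unknown, we reverse the order and partial the integral effects out of all point evaluations at once. For $w\ge1$ let
\[
Q_{m,w}(\nu')=\min_{b\in H^m(D)}\big\{|\mathbf Y-(b+\nu')(\bX)|^2+w\|b\|_m^2\big\}.
\]
The inner problem is a smoothing spline fit of the type studied by \citet{CKS}. Let $\mathbf V_m$ be the $n\times n$ Gram matrix of the functionals $b\mapsto\langle b,X_i\rangle$ on $H^m(D)$, and put $\bR=(\mathbf I+\mathbf V_m/w)^{-1/2}$. Then $0\le\bR\le\mathbf I$, and the ridge regression formula gives
\begin{equation}\label{eq:ridge}
|\bR v|^2=\min_b\big\{|v-b(\bX)|^2+w\|b\|_m^2\big\},\qquad v\in\R^n .
\end{equation}
Thus $Q_{m,w}(\nu')=|\bR(\mathbf Y-\nu'(\bX))|^2$ is a least squares criterion in the residualized data.

For a constant $A$, the configurations that fit almost as well as the best one form the set
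\[
\mathcal C_{m,w}=\Big\{\nu'\in\mathcal G_{\bar S}:\ Q_{m,w}(\nu')\le\min_{\mathcal G_{\bar S}}Q_{m,w}+A\log n\Big\}.
\]
Let $\widehat S_{m,w}$ be the smallest number of atoms of a member of $\mathcal C_{m,w}$. Let $\widehat\nu_{m,w}$ minimize $Q_{m,w}$ over $\mathcal G_{\widehat S_{m,w}}$, so that $\widehat\nu_{m,w}\in\mathcal C_{m,w}$. We use only $w=1$ and $w=\log n$, whatever the smoothness of $X$.

If only a bound $m\le M$ is known, we use the method of \citet{Lepski}. Put $\mathcal M=\{j/\log n:j=0,1,\dots\}\cap[0,M]$ and $\widetilde S=\widehat S_{0,\log n}$. Take the largest $\widetilde m\in\mathcal M$ for which
\begin{equation}\label{eq:lepski}
\mathcal G_{\widetilde S}\ \cap\bigcap_{m'\in\mathcal M,\ m'\le\widetilde m}\mathcal C_{m',\log n}\neq\emptyset ,
\end{equation}
and let $\widetilde\nu$ be any element of this set. The set is nonempty for $\widetilde m=0$.

\section{Asymptotic Results}\label{sec:asym}

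\begin{Aass}\
\begin{enumerate}[label=\textbf{A.\arabic*}]
\item I.1 and I.2 hold with $\E\|X\|_{0,\kappa}^4\le K^4$. For all finite signed measures $\mu$ on $D$ and all $u\in\R$,
\[
\E e^{\mu(X)}\le e^{K^2\|\mu\|_\Gamma^2/2},\qquad \E e^{u\varepsilon}\le e^{K^2u^2/2}.
\]
\item For some $m\in[0,M]$, the parameter lies in
\[
\Theta_m(a,\Delta)=\big\{(\beta,\nu):\ \|\beta\|_m\le L,\ S\le\bar S,\ a\le|\alpha_r|\le\bar a,\ \sep(\nu)\ge\Delta\big\},
\]
where $0\le a\le4^{-\bar S}\bar a$ and $\Delta\ge0$.
\end{enumerate}
\end{Aass}

Assumption A.1 covers Gaussian predictors and predictors whose standardized principal component scores are independent and uniformly sub-Gaussian. The restriction on $a$ only keeps the class from being too narrow for the lower bounds.

Throughout, $A$ exceeds a constant that depends only on $d,K,B,\bar S,\bar a,L$. The constants $c,C>0$, and the meaning of ``large $n$'', depend only on $A$ and on the fixed quantities in the assumptions. \emph{Lower bounds} refer to $\varepsilon\sim N(0,\sigma^2)$ with fixed $\sigma>0$. They hold for each individual law of $X$ that satisfies the assumptions, even if this law is known.

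Our first result needs no condition on the eigenvalues or eigenfunctions.

\begin{theorem}[Arbitrary covariance]\label{thm:general}
Let A.1 and A.2 hold, let $n$ be large, and put $x=n/\log n$.
\begin{enumerate}[label=(\alph*)]
\item For every $(\beta,\nu)\in\Theta_m(0,0)$, with probability at least $1-n^{-B}$,
\[
\widehat S_{m,\log n}\le S\quad\text{and}\quad\I_{m,x}(\widehat\nu_{m,\log n}-\nu)\le C .
\]
\item Let $\nu_0,\nu_1\in\mathcal N$ satisfy $\I_{m,x}(\nu_1-\nu_0)\le c$. Then there is a slope $\beta_1$ with $\|\beta_1\|_m\le L$ such that every test between $(0,\nu_0)$ and $(\beta_1,\nu_1)$ errs with probability at least $n^{-1/2}/4$ under one of them.
\end{enumerate}
\end{theorem}

At error probability $1/n$, the estimator thus excludes every configuration that can be excluded, up to a constant factor in $\I_{m,x}$. For $m=0$, Lemma~\ref{lem:ident} shows that $\I_{0,x}$ is the identification sum, truncated where $\lambda_j\approx\log n/n$.

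Explicit rates require a notion of smoothness for $X$. Let $\mathcal H$ be the reproducing kernel Hilbert space of its covariance function, so that
\begin{equation}\label{eq:dual}
\|\mu\|_\Gamma=\sup\{\mu(f):\|f\|_{\mathcal H}\le1\}.
\end{equation}

\begin{AassC}\
\begin{enumerate}[label=\textbf{A.3}]
\item For some $\gamma\ge\kappa$ and $s=\gamma+d/2$:
\begin{enumerate}[label=(\roman*)]
\item $\|f\|_s\le K\|f\|_{\mathcal H}$ for all $f\in\mathcal H$;
\item every $f\in C_c^\infty((0,1)^d)$ lies in $\mathcal H$, with $\|f\|_{\mathcal H}\le K\|f\|_{H^s}$.
\end{enumerate}
\end{enumerate}
\end{AassC}

The inequality $\gamma\ge\kappa$ is no restriction, since $\kappa$ may be decreased. Assumption A.3 does not require stationarity, eigenvalue spacings or a particular eigenbasis. Section~\ref{sec:ex} lists examples. Define
\[
J(x)=x^{1/(2m+2s)},\qquad\Lambda(x)=J(x)^{m+d/2}=x^{1/2}J(x)^{-\gamma}.
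\]
The next lemma is the main analytic step. It shows that partialling out the integral effects turns any such predictor, as far as point effects are concerned, into a Mat\'ern process with range $1/J$.

\begin{lemma}\label{lem:equiv}
Let A.1 and A.3 hold, let $x$ be large, and put $J=J(x)$. Uniformly over $m\in[0,M]$ and over $\xi\in\mathcal N$ with at most $2\bar S$ atoms,
\[
c\,x\,|\xi|_J^2\le\I_{m,x}(\xi)\le C\,x\,|\xi|_J^2,\qquad\text{where}\quad|\xi|_J^2=\int_{\R^d}\frac{|\widehat\xi(\omega)|^2}{(J^2+|\omega|^2)^s}\,d\omega .
\]
\end{lemma}

In particular, a unit atom has $\I_{m,x}\asymp\Lambda(x)^2$. Nearby atoms can partly cancel. For an integer $N\ge0$ we describe this by the nondecreasing function $g_N$, defined by $g_N(u)=1$ for $u\ge1$ and, for $0<u<1$, by
\[
g_N(u)=\begin{cases}u^{\min(\gamma,N)},&\gamma\ne N,\\ u^N\{\log(e/u)\}^{1/2},&\gamma=N.\end{cases}
\]
For $N\ge1$ we set $g_N(0)=0$. The relation $g_N(J(x)\rho)\asymp1/\Lambda(x)$ is then solved by
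\begin{equation}\label{eq:rho}
\rho_N(x)=\begin{cases}x^{-1/(2\gamma)},&\gamma<N,\\ (x\log x)^{-1/(2N)},&\gamma=N,\\ x^{-(2N+2m+d)/(4N(m+s))},&\gamma>N.\end{cases}
\end{equation}
The rate in \eqref{eq:introrate} is $\rho_1(n)$.

\begin{theorem}[Minimax rates]\label{thm:minimax}
Let A.1--A.3 hold with fixed $a,\Delta>0$, and let $n$ be large.
\begin{enumerate}[label=(\alph*)]
\item Uniformly over $\Theta_m(a,\Delta)$, we have $P(\widehat S_{m,1}\ne S)\le n^{-B}$ and
\[
\E\ell_\tau(\widehat\nu_{m,1},\nu)\le C\rho_1(n),\qquad\E\ell_\alpha(\widehat\nu_{m,1},\nu)\le C/\Lambda(n).
\]
\item For every estimator, the maximal risk over $\Theta_m(a,\Delta)$ is at least $c\rho_1(n)$ under $\ell_\tau$ and at least $c/\Lambda(n)$ under $\ell_\alpha$.
\end{enumerate}
\end{theorem}

For $\gamma\le1$ the integral term does not affect the location rate. For $\gamma>1$ a small shift of $\tau_r$ changes the regression by roughly a derivative of $X$, which a smooth slope can partly imitate. The rate is then slower than $n^{-1/2}$, and its exponent approaches $1/2$ as $m\to\infty$.

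We next allow the points to become weak and to approach each other.

\begin{theorem}[Counting the points]\label{thm:count}
Let A.1--A.3 hold, where $a,\Delta>0$ may depend on $n$. Let $n$ be large, and put $N=2\bar S-2$, $x=n/\log n$ and
\[
\mathfrak s=a\,\Lambda(x)\,g_N(J(x)\Delta).
\]
\begin{enumerate}[label=(\alph*)]
\item If $\mathfrak s\ge C$, then $P(\widehat S_{m,\log n}\neq S)\le n^{-B}$ uniformly over $\Theta_m(a,\Delta)$.
\item If $\mathfrak s\le c$, then every estimator of $S$ errs with probability at least $n^{-1/2}/4$ at some point of $\Theta_m(a,\Delta)$. If $\mathfrak s\le c$ holds with $x=n$, this probability is at least $1/12$.
\end{enumerate}
\end{theorem}

For fixed $a$ and $\bar S\ge2$, the smallest separation at which $S$ can be found with error probability $1/n$ is therefore of exact order $\rho_{2\bar S-2}(n/\log n)$. It does not depend on $\bar S$ for rough predictors. For smooth predictors it grows with $\bar S$ until $2\bar S-2$ exceeds $\gamma$.

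\begin{theorem}[Unknown slope smoothness]\label{thm:adapt}
Let A.1--A.3 hold with fixed $a,\Delta>0$, and let $n$ be large.
\begin{enumerate}[label=(\alph*)]
\item For every $m\in[0,M]$, uniformly over $\Theta_m(a,\Delta)$,
\[
\E\ell_\tau(\widetilde\nu,\nu)\le C\rho_1(n/\log n),\qquad\E\ell_\alpha(\widetilde\nu,\nu)\le C/\Lambda(n/\log n).
\]
If $\gamma\le1$, then $\widehat\nu_{0,1}$ attains the minimax rate $\rho_1(n)$ for all $m$ simultaneously.
\item Let $\gamma>1$ and $m<m_1\le M$. Suppose that an estimator attains the minimax rate for $\ell_\tau$ over $\Theta_{m_1}(a,\Delta)$ up to a power of $\log n$. Then its maximal risk over $\Theta_m(a,\Delta)$ is at least $c\rho_1(n/\log n)$. The same holds for $\ell_\alpha$ and all $\gamma>0$, with the bound $c/\Lambda(n/\log n)$. Here $c$ may depend on $m$ and $m_1$.
\end{enumerate}
\end{theorem}

\section{Examples}\label{sec:ex}

For a stationary process with spectral density of order $(1+|\omega|^2)^{-s}$, we have $\mathcal H=H^s(D)$ with equivalent norms. Hence A.3 holds for Mat\'ern processes with index $\gamma$, in any dimension. For $d=1$ it also holds for fractional Brownian motion with Hurst index $\gamma$, and integrating this process raises $\gamma$ by one. The assumption is preserved when $X$ is multiplied by a smooth positive function, composed with a smooth diffeomorphism of $D$, or added to an independent process that satisfies A.3(i).

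Table~\ref{tab} evaluates the rates. The third row is the predictor used in the simulations of \citet{KLO}. Only the first row is covered by the location theory of \citet{KPS}.

\begin{table}[ht]
\centering
\caption{Optimal rates for $m=2$ and $\bar S=2$.}\label{tab}
\begin{tabular}{lccccc}
\toprule
Predictor&$d$&$\gamma$&Locations&Coefficients&Separation\\
\midrule
Brownian motion&1&$1/2$&$n^{-1}$&$n^{-5/12}$&$(n/\log n)^{-1}$\\
Integrated Brownian motion&1&$3/2$&$n^{-7/16}$&$n^{-5/16}$&$(n/\log n)^{-1/3}$\\
Mat\'ern curve&1&$7/2$&$n^{-7/24}$&$n^{-5/24}$&$(n/\log n)^{-3/16}$\\
Mat\'ern image&2&$3/2$&$n^{-4/9}$&$n^{-1/3}$&$(n/\log n)^{-1/3}$\\
\bottomrule
\end{tabular}
\end{table}

\section{Conclusion}\label{sec:concl}

Points of impact can be estimated in the presence of an integral effect whenever they are identified. The smoothness of the predictor determines how accurately this can be done, through a truncated version of the sum that decides identification. One profiled criterion yields the optimal rates for locating and counting the points at every finite smoothness.

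The rate results assume fully observed trajectories and known bounds $K,L,\bar S,\bar a$. The search over $\mathcal G_{\bar S}$ takes polynomial time for fixed $\bar S$, but it is not a practical algorithm, and we have not calibrated $A$ numerically. Faster algorithms and limit distributions for the locations remain open.

\clearpage
\part*{Supplement}
\appendix

\section{Proofs for Section 2 -- Identifiability}

\subsection{Proof of Lemma \ref{lem:ident}}

By \eqref{eq:mercer}, $\xi(X)=\langle b,X\rangle$ almost surely if and only if $\langle b,\psi_j\rangle=\xi(\psi_j)$ for all $j$. These equations have a solution in $L^2(D)$ if and only if $\sum_j\xi(\psi_j)^2<\infty$. Minimizing $x\lambda_j(\xi(\psi_j)-b_j)^2+b_j^2$ for each $j$ gives the formula for $\I_{0,x}$. The minimizers are square-summable because $b_j^2\le x\lambda_j\xi(\psi_j)^2$. The limit follows by monotone convergence. \hfill$\square$

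\subsection{Proof of Theorem \ref{thm:ident}}

The distribution of $(X,Y)$ determines $\E(Y\mid X)$, so (i) implies (ii) by Lemma~\ref{lem:ident}. If (i) fails, the lemma gives parameters $(b,0)$ and $(0,\xi)$, with $\xi\ne0$, that generate the same distribution. Then (ii) and (iii) both fail. It remains to prove the claims about $(\check\beta,\check\nu)$ under I.3.

\emph{Compactness.} On a set $\{\Omega\le C\}$, the coefficients are bounded above and away from zero, and the atoms are separated. Their number is bounded, since its square is at most $\sum_r|\alpha'_r|\sum_r|\alpha_r'|^{-1}$. Hence every sequence in this set has a subsequence along which the slopes converge weakly, the number of atoms is constant, and the locations and coefficients converge to those of a measure with the same number of atoms. By weak lower semicontinuity of the norm, \eqref{eq:tik} has a minimizer.

\emph{A basic inequality.} Let
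\[
e_n=\sup_{t,u}\Big|\frac1n\sum_iX_i(t)X_i(u)-\E X(t)X(u)\Big|+\sup_t\Big|\frac1n\sum_i\varepsilon_iX_i(t)\Big| .
\]
On a grid of $k^d$ points, a sum of second moments bounds the two maxima by $O_P(k^dn^{-1/2})$. By I.1, passing to the suprema adds $O_P(k^{-\kappa})$. The choice $k=\lceil n^{1/(4d)}\rceil$ gives $e_n\log n=o_P(1)$.

Put $\mu=\check\beta+\check\nu-\beta-\nu$, $\check\Omega=\Omega(\check\beta,\check\nu)$ and $\Omega_0=\Omega(\beta,\nu)$. The total variation $v$ of $\mu$ satisfies $v^2\le4(\check\Omega+\Omega_0)$. Comparing \eqref{eq:tik} at the estimator and at the true parameter yields
\[
\|\mu\|_\Gamma^2+\frac{\check\Omega-\Omega_0}{\log n}\le e_n(v^2+2v)\le e_n(8\check\Omega+8\Omega_0+1).
\]
Hence $\check\Omega\le\Omega_0+o_P(1)$ and $\|\mu\|_\Gamma=o_P(1)$.

\emph{The limit.} Every subsequence has a further subsequence along which these two statements hold almost surely. Fix such an outcome, and let $(b^*,\nu^*)$ be any limit point in the sense of the first step. By \eqref{eq:mercer}, $(\nu^*-\nu)(\psi_j)=\langle\beta-b^*,\psi_j\rangle$ for all $j$. The right side is square-summable, so I.3 forces $\nu^*=\nu$. This proves consistency.

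It also shows that $b^*-\beta\in\operatorname{Ker}(\Gamma)$ and that the part of $\check\Omega$ involving $\check\nu$ converges to its true value. Thus $\limsup\|\check\beta\|\le\|\beta\|$. If $\beta\perp\operatorname{Ker}(\Gamma)$, this implies $b^*=\beta$, and the weak convergence is strong. \hfill$\square$

\section{Proofs for Section 4 -- Asymptotic Results}

\subsection{Auxiliary lemmas}

We use four standard facts.
\begin{enumerate}[label=(F\arabic*)]
\item If a random element $Z$ of a separable Hilbert space satisfies $\E e^{\langle f,Z\rangle}\le e^{\langle f,\Sigma f\rangle/2}$ for all $f$, then $P(\|Z\|^2>2\tr\Sigma+3y\|\Sigma\|_{\rm op})\le e^{-y}$ for $y>0$. This is Theorem~2.1 of \citet{HKZ}, applied to increasing finite-dimensional projections.
\item Under A.1 there is a $c_0=c_0(K)>0$ with the following property. For a linear space of measures of dimension at most $c_0n$, with probability at least $1-2e^{-c_0n}$, all its elements satisfy $|\mu(\bX)|^2\ge n\|\mu\|_\Gamma^2/2$ \citep[Theorem~4.6.1]{Vershynin}.
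\item Let $Z$ be a continuous process on a box in $\R^d$ with side lengths in $[\eta,2\eta]$. If $\|Z(t)-Z(u)\|_{L^q}\le K_1(|t-u|/\eta)^\theta$ with $0<\theta\le1$ and $q\theta>d$, then $\|\sup_{t,u}|Z(t)-Z(u)|\|_{L^q}\le C_{q,\theta,d}K_1$. This is the rescaled Kolmogorov criterion \citep[Theorem~I.2.1]{RY}.
\item For probability measures $P_0,P_1$ and an event $F$,
\[
P_0(F)+P_1(F^c)\ge\tfrac12e^{-\KL(P_1,P_0)},\qquad P_1(F)\log\frac1{P_0(F)}\le\KL(P_1,P_0)+\log2 .
\]
The first bound is the Bretagnolle--Huber inequality \citep[Theorem~2.2]{Tsybakov}. The second follows by applying the data processing inequality to the indicator of $F$.
\end{enumerate}

\begin{lemma}\label{lem:design}
Under A.1 and for large $n$, the following holds with probability at least $1-e^{-cn}$. For all $m\ge0$, $w\ge1$ and $\xi\in\mathcal G_{2\bar S}$,
\[
|\bR\,\xi(\bX)|^2\ge c\,w\,\I_{m,n/w}(\xi).
\]
\end{lemma}

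\begin{proof}
Let $k=\lfloor c_0n/2\rfloor$, and let $\Pi$ project onto the span of the first $k$ eigenfunctions, or of all of them if there are fewer. For $b\in L^2(D)$ put $b_1=\Pi b$ and $b_2=b-b_1$. Apply (F2) to the span of these eigenfunctions and of any $2\bar S$ atoms in $G$. There are only polynomially many such spaces. Hence, with probability at least $1-e^{-cn}$,
\[
|(\xi-b_1)(\bX)|^2\ge\tfrac n2\|\xi-b_1\|_\Gamma^2\qquad\text{for all }\xi\in\mathcal G_{2\bar S},\ b\in L^2(D).
\]

Since $\tr\Gamma\le K^2$, the operator $\Gamma(1-\Pi)$ has norm at most $K^2/k\le C/n$. Thus $n\|b_2\|_\Gamma^2\le C\|b\|^2$. For a unit vector $u\in\R^n$, the element $Z_u=\sum_iu_i(1-\Pi)X_i$ satisfies (F1) with $\Sigma=K^2\Gamma(1-\Pi)$. Take $y=3n$ and a $1/2$-net of the unit sphere with at most $5^n$ points. This gives $\sup_u\|Z_u\|\le C$ with probability at least $1-e^{-n}$, and then $|b_2(\bX)|=\sup_u\langle b,Z_u\rangle\le C\|b\|$.

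On both events,
\[
n\|\xi-b\|_\Gamma^2\le4|(\xi-b_1)(\bX)|^2+C\|b\|^2\le8|(\xi-b)(\bX)|^2+C\|b\|^2 .
\]
Add $w\|b\|_m^2$ to both sides and use $\|b\|^2\le w\|b\|_m^2$. Minimizing over $b$ and using \eqref{eq:ridge} proves the claim.
\end{proof}

Let $\nu^\circ\in\mathcal G_S$ be obtained from $\nu$ by moving each atom to a nearest grid point. By A.1 and the choice of $B$,
\begin{equation}\label{eq:round}
n\|\nu-\nu^\circ\|_\Gamma^2\le n(\bar S\bar aKn^{-B\kappa})^2\le C .
\end{equation}
Define the linear functional $W(\xi)=(\bR\,\xi(\bX))^\top\bR\be$. Like $\bR$, it depends on the order and the weight of the penalty.

\begin{lemma}\label{lem:oracle}
Let A.1 and A.2 hold and let $n$ be large. There is an event $\mathcal E$ with $P(\mathcal E)\ge1-n^{-B}$ on which the following statements hold for all $w\in\{1,\log n\}$ and all $m'\in\{m\}\cup(\mathcal M\cap[0,m])$.
\begin{enumerate}[label=(\alph*)]
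\item $\nu^\circ\in\mathcal C_{m',w}$. In particular, $\widehat S_{m',w}\le S$.
\item Every $\nu'\in\mathcal C_{m',w}$ satisfies $w\I_{m',n/w}(\nu'-\nu^\circ)+w\I_{m',n/w}(\nu'-\nu)\le C\log n$.
\item If $\nu'\in\mathcal G_{\bar S}$ and $Q_{m',w}(\nu')\le Q_{m',w}(\nu^\circ)$, then $w\I_{m',n/w}(\nu'-\nu^\circ)\le C\{w+|W(\nu'-\nu^\circ)|\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the intersection of three events. The first is the event of Lemma~\ref{lem:design}. The second is $|(\nu-\nu^\circ)(\bX)|^2\le C$. It has probability at least $1-e^{-n}$ by \eqref{eq:round} and (F1) with $\Sigma=(C/n)\mathbf I$.

For the third, condition on the predictors. Fix $(m',w)$ and $2\bar S$ points $t\in G$, and let $\mathbf P$ project onto the span of the corresponding vectors $\bR\,\delta_t(\bX)$. Since $\bR\le\mathbf I$, the vector $\mathbf P\bR\be$ satisfies (F1) with $\Sigma=K^2\mathbf P$. A union bound over the polynomially many choices shows that, with probability at least $1-n^{-B}/2$,
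\[
|W(\xi)|\le C\sqrt{\log n}\,|\bR\,\xi(\bX)|\qquad\text{for all }\xi\in\mathcal G_{2\bar S}\text{ and all }(m',w).
\]

Put $z=\bR(\beta+\nu-\nu^\circ)(\bX)$. Taking $b=\beta$ in \eqref{eq:ridge} gives $|\bR\beta(\bX)|^2\le w\|\beta\|_{m'}^2\le wL^2$. Hence $|z|^2\le Cw$ on $\mathcal E$. For $\nu'\in\mathcal G_{\bar S}$ and $u=\bR(\nu'-\nu^\circ)(\bX)$,
\begin{equation}\label{eq:basic}
Q_{m',w}(\nu')-Q_{m',w}(\nu^\circ)=|u|^2-2u^\top z-2W(\nu'-\nu^\circ)\ge\tfrac12|u|^2-C_1\log n ,
\end{equation}
where $C_1$ does not depend on $A$. If $A\ge C_1$, this proves (a).

If $\nu'\in\mathcal C_{m',w}$, the left side of \eqref{eq:basic} is at most $A\log n$, so $|u|^2\le4A\log n$. Lemma~\ref{lem:design} now bounds the first term in (b). The second term follows from the triangle inequality and \eqref{eq:round}, since $w\I_{m',n/w}(\nu-\nu^\circ)\le n\|\nu-\nu^\circ\|_\Gamma^2$.

In (c), the equality in \eqref{eq:basic} gives $|u|^2\le4|z|^2+4|W(\nu'-\nu^\circ)|$, and Lemma~\ref{lem:design} applies again.
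\end{proof}

\begin{lemma}\label{lem:two}
Let $\varepsilon\sim N(0,\sigma^2)$ and $\I_{m,x}(\nu_1-\nu_0)\le\iota^2\le L^2$. There is a $\beta_1$ with $\|\beta_1\|_m\le L$ such that the laws $P_0$ and $P_1$ of the sample under $(0,\nu_0)$ and $(\beta_1,\nu_1)$ satisfy $\KL(P_1,P_0)\le\iota^2n/(2\sigma^2x)$.
\end{lemma}

\begin{proof}
Take $\beta_1=-b$, where $b$ is the minimizer in \eqref{eq:info} for $\xi=\nu_1-\nu_0$. Then $\|b\|_m\le\iota$, and $\KL(P_1,P_0)=n\|\xi-b\|_\Gamma^2/(2\sigma^2)$ with $\|\xi-b\|_\Gamma^2\le\iota^2/x$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}

Part (a) is Lemma~\ref{lem:oracle}(a) and (b) with $w=\log n$. For part (b), take $c=\min(L^2,\sigma^2)$ in Lemma~\ref{lem:two}. Then $\KL(P_1,P_0)\le\frac12\log n$, and (F4) gives the claim. \hfill$\square$

\subsection{Proof of Lemma \ref{lem:equiv}}

\emph{Upper bound.} Choose $k\in C_c^\infty(\R^d)$, supported in the unit ball, with integral one and vanishing moments of orders $1,\dots,\lceil s\rceil$. Then $\widehat k$ decays faster than any power, and $|1-\widehat k(v)|\le C\min(1,|v|)^s$. Let $b$ be the convolution of $\xi$ with $J^dk(J\cdot)$. It is supported in $D$ once $J\ge1/t_0$. By \eqref{eq:dual} and A.3(i),
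\[
\|\xi-b\|_\Gamma^2\le C\int|\widehat\xi(\omega)|^2\frac{|1-\widehat k(\omega/J)|^2}{(1+|\omega|^2)^s}\,d\omega\le C|\xi|_J^2 .
\]
Moreover, $|\widehat k(\omega/J)|^2(1+|\omega|^2)^m(J^2+|\omega|^2)^s\le CJ^{2m+2s}=Cx$. Hence $\|b\|_m^2\le Cx|\xi|_J^2$.

\emph{Lower bound.} By duality, $|\xi|_J$ is a constant multiple of the supremum of $\xi(\phi)$ over all $\phi\in C_c^\infty(\R^d)$ with $\int|\widehat\phi|^2(J^2+|\omega|^2)^s\,d\omega\le1$. Fix such a $\phi$, and multiply it by a fixed function in $C_c^\infty((0,1)^d)$ that equals one on $T$. The product $\phi_0$ satisfies
\[
\xi(\phi_0)=\xi(\phi),\qquad\|\phi_0\|\le CJ^{-s},\qquad\|\phi_0\|_{H^s}\le C .
\]
We now make $\phi_0$ nearly orthogonal to all smooth slopes without changing its values at the atoms.

Fix an integer $p\ge\max(M,s)$. Partition $D$ into $\lceil J\rceil^d$ congruent cubes, and divide each such cube $\mathsf q$ into $(2\bar S+1)^d$ congruent subcubes. The interior of at least one subcube contains no atom of $\xi$. We choose a smooth function $\theta_{\mathsf q}$, compactly supported in that interior, such that
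\[
\int_{\mathsf q}\theta_{\mathsf q}\,\pi=\int_{\mathsf q}\phi_0\,\pi\quad\text{for all polynomials $\pi$ of degree less than $p$},
\]
and such that its derivatives of order $j\le p$ have $L^2$ norm at most $CJ^j\|\phi_0\|_{L^2(\mathsf q)}$.

To see that this is possible, rescale $\mathsf q$ to the unit cube. There are finitely many possible subcubes. Polynomials that are linearly independent remain so on any open set. For each subcube we can therefore fix smooth functions, supported in its interior, that are biorthogonal to an orthonormal basis of the polynomials on the unit cube. We take $\theta_{\mathsf q}$ to be their linear combination with the basis coefficients of $\phi_0$.

The functions $\theta_{\mathsf q}$ have disjoint supports. Their sum $\theta$ therefore satisfies $\|\theta\|\le CJ^{-s}$ and $\|\theta\|_{H^p}\le CJ^{p-s}$. H\"older's inequality in the Fourier domain gives $\|\theta\|_{H^s}\le C$. Put $f=\phi_0-\theta\in C_c^\infty((0,1)^d)$. By construction and A.3(ii),
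\[
\xi(f)=\xi(\phi),\qquad\|f\|\le CJ^{-s},\qquad\|f\|_{\mathcal H}\le C,
\]
and $f$ is orthogonal to all piecewise polynomials of degree less than $p$ on the partition.

Now let $b\in H^m(D)$, and split its minimal extension at frequency $J$. The high-frequency part has $L^2$ norm at most $J^{-m}\|b\|_m$. The low-frequency part has $H^p$ norm at most $CJ^{p-m}\|b\|_m$. By the Bramble--Hilbert lemma \citep[Lemma~4.3.8]{BS}, a function in $H^p$ is within $CJ^{-p}$ times its $H^p$ norm of such a piecewise polynomial in $L^2(D)$. Hence $|\langle b,f\rangle|\le CJ^{-m-s}\|b\|_m$, uniformly in $m\le M$. With \eqref{eq:dual},
\[
\xi(\phi)=(\xi-b)(f)+\langle b,f\rangle\le C\|\xi-b\|_\Gamma+Cx^{-1/2}\|b\|_m .
\]
Take the supremum over $\phi$ and the minimum over $b$. \hfill$\square$

\subsection{Auxiliary results for the proofs of Theorems \ref{thm:minimax}--\ref{thm:adapt}}

In this subsection A.1 and A.3 hold and $x$ is large. We write $J=J(x)$, $\Lambda=\Lambda(x)$ and $\tn\xi=\I_{m,x}(\xi)^{1/2}$. All constants are uniform in $m\in[0,M]$. Lemma~\ref{lem:equiv} states that $\tn\xi\asymp\Lambda J^\gamma|\xi|_J$. With $\gamma'=\min(\gamma,1)/2$, the definition of $g_1$ and the inequality $1+\log(1/y)\le1/y$ give
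\begin{equation}\label{eq:g}
g_1(uy)\le y^{\gamma'}g_1(u),\qquad u,y\in(0,1].
\end{equation}

\begin{lemma}\label{lem:geom}
Let $\xi\in\mathcal N$ have at most $2\bar S$ atoms, let $t\in T$, and let $0\le N<2\bar S$.
\begin{enumerate}[label=(\alph*)]
\item For $\phi\in C_c^\infty(\R^d)$, we have $|\xi(\phi(J(\cdot-t)))|\le C_\phi\tn\xi/\Lambda$.
\item Suppose that all atoms other than $t$ are at distance at least $\eta>0$ from $t$, and that at most $N$ of them are at distance less than $1/J$. Then $\tn\xi\ge c\,|\xi(\{t\})|\,\Lambda\,g_N(J\eta)$.
\item If $\xi=\sum_{j=0}^N(-1)^j\binom Nj\delta_{t+jh}$ with $h\ne0$, then $\tn\xi\le C\Lambda\,g_N(J|h|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Fourier inversion, the Cauchy--Schwarz inequality and a change of variables, the left side is at most $C|\xi|_JJ^\gamma\|\phi\|_{H^s}$.

(b) We may assume $\eta\le1/J$. Fix a smooth $\chi$, compactly supported in the open unit ball, with $\chi(0)=1$. For each scale $h=2^{-k}/J$ in $[\eta,1/J]$, define
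\[
\phi_h(u)=\chi\Big(\frac{u-t}h\Big)\prod_j\Big(1-\frac{(u-t)^\top(t_j-t)}{|t_j-t|^2}\Big).
\]
The product runs over the at most $N$ atoms $t_j$ with $0<|t_j-t|<h$. This function equals one at $t$ and vanishes at all other atoms. In the variable $(u-t)/h$, it is $\chi$ times a polynomial of degree at most $N$ whose coefficients are bounded by $C(h/\eta)^N$. Hence
\[
|\widehat\phi_h(\omega)|\le C(h/\eta)^Nh^d(1+h|\omega|)^{-2s-1}.
\]
Since $\xi(\{t\})=\xi(\phi_h)$ and $2s+1>d$, the Cauchy--Schwarz inequality gives
\[
\xi(\{t\})^2\,h^{2\gamma}(\eta/h)^{2N}\le C\int|\widehat\xi(\omega)|^2\,h^{2s}(1+h|\omega|)^{-2s-1}\,d\omega .
\]
Now sum over the scales. On the right, $\sum_hh^{2s}(1+h|\omega|)^{-2s-1}\le C(J^2+|\omega|^2)^{-s}$. On the left, $\sum_hh^{2\gamma}(\eta/h)^{2N}\ge cJ^{-2\gamma}g_N(J\eta)^2$. This follows from the largest scale if $\gamma>N$, from the smallest scale if $\gamma<N$, and from counting the scales if $\gamma=N$.

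(c) We have $|\widehat\xi(\omega)|\le\min(2,|\omega||h|)^N$. With $u=J|h|$, polar coordinates give
\[
|\xi|_J^2\le CJ^{-2\gamma}\int_0^\infty\min(1,uv)^{2N}(1+v^2)^{-s}v^{d-1}\,dv .
\]
The integral is bounded for all $u$. For $u<1$ it is at most a multiple of $u^{2N}+u^{2N}\int_1^{1/u}v^{2N-2\gamma-1}dv+u^{2\gamma}$, which is at most $Cg_N(u)^2$.
\end{proof}

\begin{lemma}\label{lem:match}
Fix $a,\Delta>0$. There is a $c_1>0$ with the following property. Let $\nu_0=\sum_{r\le S}\alpha_r\delta_{\tau_r}\in\mathcal N$ satisfy $S\le\bar S$, $|\alpha_r|\ge a$ and $\sep(\nu_0)\ge\Delta/2$. Let $\nu'\in\mathcal N$ have at most $S$ atoms, and suppose that $U=\tn{\nu'-\nu_0}\le c_1\Lambda$. Then $\nu'$ has exactly $S$ atoms, and they can be labelled so that
\begin{equation}\label{eq:match}
|\tau'_r-\tau_r|<1/J,\qquad|\alpha'_r-\alpha_r|+g_1(J|\tau_r'-\tau_r|)\le CU/\Lambda .
\end{equation}
Consequently, $\ell_\alpha(\nu',\nu_0)\le CU/\Lambda$ and $\ell_\tau(\nu',\nu_0)\le C(1+U)^{1/\gamma'}\rho_1(x)$.
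\end{lemma}

\begin{proof}
For large $x$ we have $J\ge8/\Delta$. Put $\xi=\nu'-\nu_0$. If $\nu'$ had no atom at distance less than $1/J$ from some $\tau_r$, then Lemma~\ref{lem:geom}(b) with $N=0$ would give $U\ge ca\Lambda$. This is excluded if $c_1$ is small. The $S$ balls of radius $1/J$ around the $\tau_r$ are disjoint, so each contains exactly one atom $\tau_r'$, and $\nu'$ has no others.

Apply Lemma~\ref{lem:geom}(a) at $\tau_r$, with a function that equals one on the unit ball and vanishes outside the ball of radius two. This bounds $|\alpha_r'-\alpha_r|$. If $\tau_r'\ne\tau_r$, apply Lemma~\ref{lem:geom}(b) at $\tau_r$ with $N=1$ and $\eta=|\tau'_r-\tau_r|$. This proves \eqref{eq:match}. The bound on $\ell_\tau$ follows from \eqref{eq:g} and $g_1(J\rho_1(x))\asymp1/\Lambda$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:minimax}(a)}

Take $w=1$ and $x=n$. Write $\widehat\nu=\widehat\nu_{m,1}$ and $U=\tn{\widehat\nu-\nu^\circ}$. For large $n$, the measure $\nu^\circ$ has the same coefficients as $\nu$, and its locations $\tau_r^\circ$ are separated by at least $\Delta/2$.

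On $\mathcal E$, Lemma~\ref{lem:oracle} shows that $\widehat\nu$ has at most $S$ atoms and that $U\le C\sqrt{\log n}\le c_1\Lambda$. Lemma~\ref{lem:match} then gives $\widehat S_{m,1}=S$. Therefore $Q_{m,1}(\widehat\nu)\le Q_{m,1}(\nu^\circ)$, and Lemma~\ref{lem:oracle}(c) yields
\begin{equation}\label{eq:U}
U^2\le C\{1+|W(\widehat\nu-\nu^\circ)|\}\qquad\text{on }\mathcal E .
\end{equation}
It remains to remove the logarithm from the bound on $U$. We do so by a local analysis of $W$.

\emph{Moments of $W$.} Fix $\xi\in\mathcal N$, let $b$ be the minimizer in \eqref{eq:info}, and let $q\ge2$. Given the predictors, $W(\xi)$ is sub-Gaussian with scale $K|\bR^2\xi(\bX)|\le K|\bR\,\xi(\bX)|$. By \eqref{eq:ridge}, Minkowski's inequality and A.1,
\[
\|W(\xi)\|_{L^q}^2\le C_q\big\|\,|(\xi-b)(\bX)|^2+\|b\|_m^2\big\|_{L^{q/2}}\le C_q\tn\xi^2 .
\]
Lemma~\ref{lem:geom}(c) now gives, for $t,u\in T$,
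\[
\|W(\delta_t)\|_{L^q}\le C_q\Lambda,\qquad\|W(\delta_t-\delta_u)\|_{L^q}\le C_q\Lambda\,g_1(J|t-u|).
\]
Let $0<\eta\le1/J$ and $q>d/\gamma'$. By \eqref{eq:g} and the triangle inequality, the second bound is at most $C_q\Lambda g_1(J\eta)(|t-u|/\eta)^{\gamma'}$ on the box $T\cap(\tau_r^\circ+[-\eta,\eta]^d)$. The process $t\mapsto W(\delta_t)$ is continuous, so (F3) gives
\begin{equation}\label{eq:chain}
\Big\|\sup_{t\in T,\ |t-\tau^\circ_r|\le\eta}|W(\delta_t-\delta_{\tau_r^\circ})|\Big\|_{L^q}\le C_q\Lambda\,g_1(J\eta).
\end{equation}

\emph{Peeling.} For $y\ge1$, let $Z(y)$ be the supremum of $|W(\nu'-\nu^\circ)|$ over all $\nu'\in\mathcal G_S$ with $\tn{\nu'-\nu^\circ}\le\min(y,c_1\Lambda)$. Let $\eta$ be the largest number in $(0,1/J]$ with $g_1(J\eta)\le Cy/\Lambda$, where $C$ is the constant in \eqref{eq:match}. Every such $\nu'$ satisfies $|\alpha'_r-\alpha_r|\le Cy/\Lambda$, $|\alpha_r'|\le\bar a+Cc_1$ and $|\tau_r'-\tau_r^\circ|\le\eta$. Since
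\[
\nu'-\nu^\circ=\sum_r(\alpha_r'-\alpha_r)\delta_{\tau_r^\circ}+\sum_r\alpha_r'(\delta_{\tau_r'}-\delta_{\tau^\circ_r}),
\]
the moment bound for $W(\delta_t)$ and \eqref{eq:chain} give $\|Z(y)\|_{L^q}\le C_qy$. By \eqref{eq:U} and Markov's inequality, for all $y$ larger than a constant,
\[
P(\mathcal E,\ y<U\le2y)\le P(Z(2y)\ge cy^2)\le C_qy^{-q}.
\]
Sum over dyadic $y$. Since $q$ is arbitrary, every moment of $U1_{\mathcal E}$ is bounded uniformly in $n$.

Lemma~\ref{lem:match} now bounds the two risks on $\mathcal E$. Rounding the locations and the complement of $\mathcal E$ each contribute at most $n^{-B}$. Because $B\ge1+1/(2\gamma)$, this is smaller than both rates. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:minimax}(b)}

Let $x=n$, let $t$ be the center of $D$, and let $e$ be a unit vector. Put $\nu_0=a\delta_t$ and $\nu_1=a\delta_{t+\eta e}$ with $\eta=c_2\rho_1(x)$ and $c_2\le1$. By Lemma~\ref{lem:geom}(c) and \eqref{eq:g},
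\[
\tn{\nu_1-\nu_0}\le C\Lambda g_1(J\eta)\le Cc_2^{\gamma'} .
\]
For small $c_2$, Lemma~\ref{lem:two} gives two parameters in $\Theta_m(a,\Delta)$ with $\KL(P_1,P_0)\le1$. Every value of an estimator has loss $\ell_\tau\ge\eta/2$ under at least one of them. By (F4), the maximal risk is at least $\eta/(8\exp(1))$.

For $\ell_\alpha$, use $\nu_1=(a+c_2/\Lambda)\delta_t$. Then $\tn{\nu_1-\nu_0}\le Cc_2$, and the same argument applies. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:count}}

(a) Write $\widehat\nu=\widehat\nu_{m,\log n}$. On $\mathcal E$, this measure has at most $S$ atoms and $\tn{\widehat\nu-\nu}\le C_2$, where $C_2$ does not depend on $a$ or $\Delta$. Suppose that it has fewer than $S$ atoms. The open balls of radius $\Delta/2$ around the $\tau_r$ are disjoint, so one of them contains no atom of $\widehat\nu$. The measure $\nu-\widehat\nu$ has mass $\alpha_r$ at the center of this ball. It has at most $2S-2\le N$ other atoms, all outside the ball. Lemma~\ref{lem:geom}(b) gives
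\[
C_2\ge ca\Lambda g_N(J\Delta/2)\ge c'\mathfrak s ,
\]
which is impossible if $\mathfrak s$ exceeds a sufficiently large constant.

(b) Let $t$ be the center of $D$ and let $e$ be a unit vector. If $J\Delta\ge1$, take $\nu_0=0$ and $\nu_1=a\delta_t$. Otherwise take
\[
\nu_0=a\sum_{j\text{ odd}}\binom Nj\delta_{t+j\Delta e},\qquad\nu_1=a\sum_{j\text{ even}}\binom Nj\delta_{t+j\Delta e},
\]
where $0\le j\le N$. These measures have $\bar S-1$ and $\bar S$ atoms, which lie in $T$ for large $n$. Their coefficients lie in $[a,\bar a]$, and their atoms are separated by at least $2\Delta$.

In both cases, Lemma~\ref{lem:geom}(c) gives $\tn{\nu_1-\nu_0}\le C\mathfrak s$. For small $\mathfrak s$, Lemma~\ref{lem:two} provides two parameters in $\Theta_m(a,\Delta)$ with different values of $S$ and with $\KL(P_1,P_0)\le n/(2x)$. The claims follow from (F4) with $x=n/\log n$ and $x=n$. \hfill$\square$

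\subsection{Proof of Theorem \ref{thm:adapt}}

(a) Let $x=n/\log n$ and work on $\mathcal E$. Lemmas~\ref{lem:oracle} and~\ref{lem:match}, used with order zero, give $\widetilde S=S$. Let $m^-$ be the largest element of $\mathcal M\cap[0,m]$. By Lemma~\ref{lem:oracle}(a), $\nu^\circ$ belongs to the set \eqref{eq:lepski} formed with $m^-$. Hence $\widetilde m\ge m^-$, and so $\widetilde\nu\in\mathcal G_S\cap\mathcal C_{m^-,\log n}$.

Lemma~\ref{lem:oracle}(b) gives $\I_{m^-,x}(\widetilde\nu-\nu)\le C$. Lemma~\ref{lem:match} then yields the asserted bounds with $m^-$ in place of $m$. The exponents of the rates are Lipschitz functions of $m$, and $m-m^-\le1/\log n$. Replacing $m^-$ by $m$ therefore costs only a constant factor. The complement of $\mathcal E$ contributes at most $n^{-B}$.

If $\gamma\le1$, then $\rho_1$ does not depend on $m$. Since $\Theta_m(a,\Delta)\subset\Theta_0(a,\Delta)$, the last claim follows from Theorem~\ref{thm:minimax}.

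(b) Use the two parameters from the proof of Theorem~\ref{thm:minimax}(b), now with $x=n/\log n$. Thus $\eta=c_2\rho_1(n/\log n)$ and $\KL(P_1,P_0)\le Cc_2^{2\gamma'}\log n$. The parameter $(0,\nu_0)$ also belongs to $\Theta_{m_1}(a,\Delta)$.

For $\gamma>1$, the exponent $(2m+d+2)/(4m+4s)$ is strictly increasing in $m$. Let $F$ be the event that the estimator has loss $\ell_\tau\ge\eta/2$ with respect to $\nu_0$. The hypothesis and Markov's inequality give $P_0(F)\le n^{-\zeta}$ for large $n$, where $\zeta>0$ does not depend on $c_2$. By (F4),
\[
P_1(F)\le\frac{Cc_2^{2\gamma'}\log n+\log2}{\zeta\log n}\le\frac12
\]
if $c_2$ is small and $n$ is large. On $F^c$, the loss with respect to $\nu_1$ is at least $\eta/2$. The risk under $P_1$ is therefore at least $\eta/4$.

For $\ell_\alpha$, use $\nu_1=(a+c_2/\Lambda(x))\delta_t$. The argument is the same, because the exponent $(2m+d)/(4m+4s)$ is strictly increasing in $m$ for every $\gamma>0$. \hfill$\square$

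\begin{thebibliography}{99}

\bibitem[Batenkov et al.(2021)]{BGY} Batenkov, D., Goldman, G., and Yomdin, Y. (2021). Super-resolution of near-colliding point sources. \emph{Inf. Inference}, 10:515--572.

\bibitem[Berrendero et al.(2019)]{BBC} Berrendero, J.~R., Bueno-Larraz, B., and Cuevas, A. (2019). An RKHS model for variable selection in functional linear regression. \emph{J. Multivariate Anal.}, 170:25--45.

\bibitem[Brenner and Scott(2008)]{BS} Brenner, S.~C. and Scott, L.~R. (2008). \emph{The Mathematical Theory of Finite Element Methods}, 3rd edition. Springer.

\bibitem[Brown and Low(1996)]{BL} Brown, L.~D. and Low, M.~G. (1996). A constrained risk inequality with applications to nonparametric functional estimation. \emph{Ann. Statist.}, 24:2524--2535.

\bibitem[Crambes et al.(2009)]{CKS} Crambes, C., Kneip, A., and Sarda, P. (2009). Smoothing splines estimators for functional linear regression. \emph{Ann. Statist.}, 37:35--72.

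\bibitem[Debarre et al.(2021)]{DAU} Debarre, T., Aziznejad, S., and Unser, M. (2021). Continuous-domain formulation of inverse problems for composite sparse-plus-smooth signals. arXiv:2103.13380.

\bibitem[Donoho(1994)]{Donoho} Donoho, D.~L. (1994). Statistical estimation and optimal recovery. \emph{Ann. Statist.}, 22:238--270.

\bibitem[Goldenshluger et al.(2008)]{GJTZ} Goldenshluger, A., Juditsky, A., Tsybakov, A., and Zeevi, A. (2008). Change-point estimation from indirect observations. 1.~Minimax complexity; 2.~Adaptation. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 44:787--818 and 819--836.

\bibitem[Goldenshluger et al.(2006)]{GTZ} Goldenshluger, A., Tsybakov, A., and Zeevi, A. (2006). Optimal change-point estimation from indirect observations. \emph{Ann. Statist.}, 34:350--372.

\bibitem[Heckman(1986)]{Heckman} Heckman, N.~E. (1986). Spline smoothing in a partly linear model. \emph{J. R. Stat. Soc. B}, 48:244--248.

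\bibitem[Hsu et al.(2012)]{HKZ} Hsu, D., Kakade, S.~M., and Zhang, T. (2012). A tail inequality for quadratic forms of subgaussian random vectors. \emph{Electron. Commun. Probab.}, 17(52):1--6.

\bibitem[Kneip et al.(2026)]{KLO} Kneip, A., Liebl, D., and Otto, S. (2026). Combining concurrent and historical functional linear regression. arXiv:2608.19874.

\bibitem[Kneip et al.(2016)]{KPS} Kneip, A., Po\ss, D., and Sarda, P. (2016). Functional linear regression with points of impact. \emph{Ann. Statist.}, 44:1--30.

\bibitem[Lepski(1990)]{Lepski} Lepski, O.~V. (1990). On a problem of adaptive estimation in Gaussian white noise. \emph{Theory Probab. Appl.}, 35:454--466.

\bibitem[Liebl et al.(2020)]{LRR} Liebl, D., Rameseder, S., and Rust, C. (2020). Improving estimation in functional linear regression with points of impact: insights into Google AdWords. \emph{J. Comput. Graph. Statist.}, 29:814--826.

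\bibitem[Liu and Zhang(2021)]{LZ} Liu, P. and Zhang, H. (2021). A theory of computational resolution limit for line spectral estimation. \emph{IEEE Trans. Inform. Theory}, 67:4812--4827.

\bibitem[McKeague and Sen(2010)]{MS} McKeague, I.~W. and Sen, B. (2010). Fractals with point impact in functional linear regression. \emph{Ann. Statist.}, 38:2559--2586.

\bibitem[Neumann(1997)]{Neumann} Neumann, M.~H. (1997). Optimal change-point estimation in inverse problems. \emph{Scand. J. Statist.}, 24:503--521.

\bibitem[Po\ss\ et al.(2020)]{Poss} Po\ss, D., Liebl, D., Kneip, A., Eisenbarth, H., Wager, T.~D., and Barrett, L.~F. (2020). Superconsistent estimation of points of impact in non-parametric regression with functional predictors. \emph{J. R. Stat. Soc. B}, 82:1115--1140.

\bibitem[Revuz and Yor(1999)]{RY} Revuz, D. and Yor, M. (1999). \emph{Continuous Martingales and Brownian Motion}, 3rd edition. Springer.

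\bibitem[Rice(1986)]{Rice} Rice, J. (1986). Convergence rates for partially splined models. \emph{Statist. Probab. Lett.}, 4:203--208.

\bibitem[Tsybakov(2009)]{Tsybakov} Tsybakov, A.~B. (2009). \emph{Introduction to Nonparametric Estimation}. Springer.

\bibitem[Vershynin(2018)]{Vershynin} Vershynin, R. (2018). \emph{High-Dimensional Probability}. Cambridge University Press.

\end{thebibliography}

\end{document}
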